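\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\VV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Bochner-Riesz profile for convex potentials]
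{Bochner-Riesz profile of Schr\"odinger operators
$\LL=-\frac{d^2}{dx^2}+V$ with convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-\frac{d^2}{dx^2}+V$, where $V\ge0$ is not constant and some power
of $V$ is convex. We find all triples $(p,q,s)$, endpoints included, for which
the Sobolev norm $W^q_s$ controls the spectral multipliers of $\LL$ on
$L^p(\R)$. We also find the exact range of Bochner-Riesz summability and of the
Marcinkiewicz theorem for multipliers of bounded $q$-variation. None of the
three answers depends on $V$. The cases $V=|x|$ and $V=x^2$ settle four
questions of Chen, Hebisch and Sikora. An example shows that convexity cannot
be replaced by monotonicity on each half-line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An eigenfunction expansion need not converge in $L^p$. Bochner-Riesz means,
and more generally spectral multipliers, measure how much smoothing is needed
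to repair this. Gaussian heat kernel bounds give a multiplier theorem for every
Schr\"odinger operator with a non-negative potential \cite{He,DOS}, and
restriction type estimates often improve it \cite{COSY}. The sharp result
depends on the operator, however, and it is known in few cases even on the line.

The model case is the harmonic oscillator. Askey and Wainger \cite{AW} proved
that Hermite series converge in $L^p$ exactly for $4/3<p<4$, and Thangavelu
\cite{T} showed that the critical index of Riesz summability is $1/6$.
Muckenhoupt and Webb \cite{MW} obtained sharp weighted inequalities for the
Ces\`aro means. Complete profiles have recently been found for Laguerre
expansions \cite{SST} and for a one-dimensional model of manifolds with ends
\cite{CHSY}. In all these examples the eigenfunctions are classical special
functions.

In this paper we consider the operator
$$
\LL=\LL_V=-\frac{d^2}{dx^2}+V(x)
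$$
on $L^2(\R)$, where $V$ belongs, for some $m\ge1$, to the class
$$
\VV_m=\{V\colon\R\to[0,\infty)\ :\ V^m\text{ is convex}\}.
$$
This covers all non-negative convex potentials and all powers $|x|^\beta$,
$\beta>0$. We assume no smoothness, symmetry or growth condition, and the
spectrum may be continuous, as it is for $V=e^x$. For a bounded Borel function
$F$ the operator $F(\LL)$ is defined by the spectral theorem. The Bochner-Riesz
means of order $\alpha\ge0$ correspond to
$\sigma^\alpha_R(E)=(1-E/R)^\alpha\one_{[0,R]}(E)$. Throughout we write
$$
\theta=\theta(p)=\Big|\frac1p-\frac12\Big|,\qquad
\|F\|_{W^q_s}=\big\|(1-d^2/dx^2)^{s/2}F\big\|_q .
$$
We ask when the following estimate holds:
\begin{equation}\label{est}
\sup_{t>0}\|F(t\LL)\|_{p\to p}\le C\|F\|_{W^q_s}
\quad\text{whenever }\supp F\subset[1/2,1].
\end{equation}

Our starting point is the work of Chen, Hebisch and Sikora on the potential
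$|x|$, which is based on the Airy function. Their results can be summarised as
follows.

\begin{proposition}[\cite{CHS}]\label{old}
Let $V=|x|$ and $1\le p\le\infty$. Then \eqref{est} holds for $q=2$ and
$s>\max\{\frac12,\frac23\theta+\frac13\}$, and for $q=4$ and $s>\frac12$.
The means $\sigma_R^\alpha(\LL)$ are uniformly bounded on $L^p$ if
$\alpha>\max\{0,\frac23\theta-\frac16\}$. They are not if
$\alpha<\frac23\theta-\frac16$ or if $(\alpha,\theta)=(0,\frac14)$.
\end{proposition}

Four questions are left open in \cite[Sections 1 and 7]{CHS}.
\begin{enumerate}
\item Does the result for $q=2$, which is the main theorem of \cite{CHS}, hold
for the harmonic oscillator?
\item Are the Bochner-Riesz means bounded at the critical index?
\item Does the expansion itself converge in $L^p$ for $4/3<p<4$?
\item Does \eqref{est} hold for $p=1$, $q=3$ and all $s>1/2$?
\end{enumerate}

Our main result determines the whole range of \eqref{est} for every
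non-constant potential in $\VV_m$. The positive part holds for the Besov space
$B^s_{q,\infty}$, which contains $W^q_s$. Fix $\eta\in C_c^\infty(1/2,1)$ such
that $\sum_{k\in\Z}\eta(2^{-k/2}E)=1$ for $E>0$.

\begin{theorem}\label{main}
Let $V\in\VV_m$, $1\le p,q\le\infty$ and $s>0$. Consider the condition
\begin{equation}\label{range}
s>\max\Big\{\theta,\frac1q\Big\}\quad\text{and}\quad
s\ge\frac23\theta+\max\Big\{\frac2{3q},\frac1q-\frac16\Big\}.
\end{equation}
\begin{enumerate}
\item[A)] If \eqref{range} holds, then for all continuous $F$ supported in
$[1/2,1]$
$$
\sup_{t>0}\|F(t\LL)\|_{p\to p}\le C\|F\|_{B^s_{q,\infty}} .
$$
\item[B)] If \eqref{range} holds and $1<p<\infty$, then for all continuous $F$
on $(0,\infty)$
$$
\|F(\LL)\|_{p\to p}\le C\sup_{t>0}\|\eta F(t\,\cdot)\|_{B^s_{q,\infty}} .
$$
\item[C)] Conversely, suppose that $V$ is not constant, $1<q<\infty$, and
\eqref{est} holds for all $F\in C_c^\infty(1/2,1)$. Then \eqref{range} holds.
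\end{enumerate}
The constants in {\rm A)} and {\rm B)} depend on $V$ only through $m$.
\end{theorem}

For $q=2$ condition \eqref{range} reads $s>\frac12$ and
$s\ge\frac23\theta+\frac13$. So the main theorem of \cite{CHS} holds for all
$V\in\VV_m$, which answers question (1), and for $\theta>1/4$ it holds at the
endpoint. For $p=1$ and $q=3$ the condition reads $s\ge5/9$. Thus the answer to
question (4) is negative, as was expected in \cite{CHS}. The whole range is
shown in Figure~\ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[x=17cm,y=5.4cm,font=\small]
\fill[gray!25] (0,0)--(.5,.25)--(.5,1)--(.25,1)--(.25,.5)--cycle;
\draw[->] (0,0)--(.54,0) node[right]{$\theta$};
\draw[->] (0,0)--(0,1.08) node[above]{$1/q$};
\draw (0,1)--(.5,1)--(.5,0);
\draw (.25,.5)--(.5,.5);
\draw[dashed] (.25,1)--(.25,.5)--(0,0)--(.5,.25);
\node at (.11,.68) {$s>\frac1q$};
\node at (.41,.08) {$s>\theta$};
\node at (.345,.35) {$s\ge\frac23\theta+\frac2{3q}$};
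\node at (.375,.75) {$s\ge\frac23\theta+\frac1q-\frac16$};
\node[below] at (.25,0) {$\frac14$}; \node[below] at (.5,0) {$\frac12$};
\node[left] at (0,.5) {$\frac12$}; \node[left] at (0,1) {$1$};
\node[right] at (.5,.25) {$\frac14$};
\end{tikzpicture}
\caption{Condition \eqref{range}. In the white regions it is the same as for
$-\frac{d^2}{dx^2}$. In the shaded regions more smoothness is needed, and the
endpoint is attained.}\label{fig}
\end{figure}

The next theorem answers questions (2) and (3).

\begin{theorem}\label{Riesz}
Let $V\in\VV_m$ be non-constant, $1\le p\le\infty$ and $\alpha\ge0$. Then
$\sup_{R>0}\|\sigma_R^\alpha(\LL)\|_{p\to p}<\infty$ if and only if
$$
\alpha\ge\frac23\theta-\frac16\quad\text{and}\quad
(\alpha,\theta)\ne\Big(0,\frac14\Big).
$$
\end{theorem}

For $V=x^2$ we do not claim Theorem~\ref{Riesz} as new, see \cite{AW,T,MW}.
The case $\alpha=0$ is part of a Marcinkiewicz type theorem. Let $\Var_q(F;J)$
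be the supremum of $(\sum_j|F(e_{j+1})-F(e_j)|^q)^{1/q}$ over all finite
increasing sequences in $J$, and set
$$
\|F\|_{\mathcal M_q}=\sup_{E>0}|F(E)|+\sup_{t>0}\Var_q(F;[t,2t]).
$$

\begin{theorem}\label{Marc}
Let $V\in\VV_m$ be non-constant, $1\le p\le\infty$ and $1\le q<\infty$. The
estimate $\|F(\LL)\|_{p\to p}\le C\|F\|_{\mathcal M_q}$ holds for all $F$ if
and only if $\theta<\min\{\frac14,\frac1{2q}\}$. In that case $C$ depends only
on $p$, $q$ and $m$.
\end{theorem}

For Fourier multipliers the corresponding theorem is due to Coifman, Rubio de
Francia and Semmes \cite{CRS}. It holds for
$\theta<\min\{\frac12,\frac1q\}$, so the potential halves the range.

\begin{remark}
It is observed in \cite{CHS} that global restriction type estimates do not give
the sharp index. We nevertheless follow the Fefferman--Stein scheme \cite{Fe},
which combines an $L^p\to L^2$ estimate with localisation of the kernel. The
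new point is that both ingredients are adapted to the slope of $V$. A particle
released at rest where the slope is $1/r$ travels a distance of order at most
$R^2/r$ in time $R$. For $R\ll r$ this is much less than finite propagation
speed allows, and the gain offsets the size of the eigenfunctions at the
turning point. For each $r$ only the times $R\sim r$ are critical, and this is
why the endpoint is attained.
\end{remark}

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for
$a\lesssim b\lesssim a$. In the proofs of the positive results the constants
depend only on $m$, the exponents and fixed cutoff functions. A \emph{bump
adapted to} $[E-h,E+h]$ is a smooth function $\psi$ supported in this interval
with $|\psi^{(j)}|\le C_jh^{-j}$ for all $j\ge0$. For an interval $I$ we set
$I_D=\{x:\dist(x,I)\le D\}$. The norms of $F(\LL)$ on $L^p$ and $L^{p'}$ are
equal, so we assume $p\le2$ unless we say otherwise.

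The paper is organised as follows. Section~\ref{sec2} contains estimates for
eigenfunctions and eigenvalues. Section~\ref{sec3} collects results which do
not use convexity. In Section~\ref{sec4} we combine the two to study kernels
near turning points. The positive parts of Theorems~\ref{main} and \ref{Marc}
are proved in Sections~\ref{sec5} and \ref{sec6}. Section~\ref{sec7} contains
the necessary conditions and the proof of Theorem~\ref{Riesz}. In
Section~\ref{sec8} we show that the results fail for general single-well
potentials.

\section{Eigenfunctions of the operator $\LL$}\label{sec2}

The classes $\VV_m$ increase with $m$, so we assume $m\ge2$. Each class is
invariant under translations, reflections and the dilations
$V_t(x)=tV(\sqrt t\,x)$. The operator $t\LL_V$ is conjugate to $\LL_{V_t}$ by a
dilation of the line. Hence
\begin{equation}\label{scale}
\|F(t\LL_V)\|_{p\to p}=\|F(\LL_{V_t})\|_{p\to p}.
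\end{equation}
If $a=\inf V$ then $V-a\in\VV_m$, because $w\mapsto(w^{1/m}-a)^m$ is convex and
increasing for $w\ge a^m$.

We call $V$ \emph{regular} if $W=V^m$ is smooth, $W''>0$ and $W(0)=0$. Every
$V\in\VV_m$ with $\inf V=0$ is a locally uniform limit of translates of regular
potentials. To see this, mollify $W$, add $x^2/n$ and subtract the minimum.

In the rest of this section $V$ is regular, and we use the convention
$V'(0)=0$. Put
$$
N=|\{V\le1\}|,\qquad Y=\{1/8\le V\le4\}.
$$
Convexity of $W$ gives
\begin{align}
&V(x)\ge V(y)-m|V'(y)||x-y|\quad\text{for all }x,y,\label{tangent}\\
&|V'(x)|\ge(V(y)/V(x))^{m-1}|V'(y)|
 \quad\text{if $y$ lies between $0$ and $x\neq0$},\label{slope}\\
&|\{V\le1/8\}|\sim|\{V\le4\}|\sim N,\qquad
 |V'|\gtrsim1/N\ \text{ on }Y.\label{size}
\end{align}
For \eqref{tangent}, use the tangent line to $W$ at $y$ and the inequality
$\tau^{1/m}\ge\tau$ on $[0,1]$. The last bound in \eqref{size} is
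\eqref{tangent} with $x=0$.

The operator $\LL$ has an orthonormal basis of real eigenfunctions $\phi_n$
with eigenvalues $E_n$. For convex potentials which also satisfy
$V(-x)\sim V(x)\sim xV'(x)$, estimate \eqref{eig} below is due to Dall'Ara and
Martini \cite[Theorem 3.1]{DM}. Like them we use a Sonin type function.

\begin{lemma}\label{eigen}
Suppose that $E_n\in[1/4,2]$. Then $N\gtrsim1$, and for all $y$
\begin{align}
\phi_n(y)^2&\lesssim N^{-1}
 \big(|E_n-V(y)|+\min\{1,|V'(y)|\}^{2/3}\big)^{-1/2},\label{eig}\\
|\phi_n(y)|&\lesssim\exp\big(-\dist(y,\{V\le4\})\big).\label{decay}
\end{align}
Moreover, every subinterval of $[1/4,2]$ of length at most $1/N$ contains at
most $C$ eigenvalues.
\end{lemma}

\begin{proof}
Write $\phi=\phi_n$, $E=E_n$ and $Q=E-V$. On the set $\{Q>0\}$ put
$g=Q^{-1/2}$ and $P=g(\phi'^2+Q\phi^2)$, and let $A=P(0)$. Then
\begin{equation}\label{P}
2|\phi\phi'|\le P,\qquad P'=g'(\phi'^2-Q\phi^2)=g'(\phi\phi')'.
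\end{equation}
We first show that
\begin{equation}\label{A}
|Q|^{1/2}\phi^2+|\phi\phi'|\lesssim A\quad\text{on }\R .
\end{equation}
It is enough to consider $x\ge0$. Define $0<x_0<x_2$ by $Q(x_0)=E/m$ and
$Q(x_2)=0$. By \eqref{P} we have $|P'|/P\le g'/g$, so $P\sim A$ on $[0,x_0]$.

On $[x_0,x_2)$ we have $V''\ge-(m-1)V'^2/V\ge-V'^2/Q$. Hence
$$
g''=\tfrac12Q^{-3/2}V''+\tfrac34Q^{-5/2}V'^2\ge0 .
$$
Let $x_1$ be the first point of $[x_0,x_2)$ at which $g'\ge1$. On $[x_0,x_1)$
the function $\tilde P=P-g'\phi\phi'$ lies between $P/2$ and $3P/2$, and
$|\tilde P'|=|g''\phi\phi'|\le g''\tilde P$. Since $\int_{x_0}^{x_1}g''\le1$,
we get $P\sim A$ on $[0,x_1]$. This gives \eqref{A} on that interval.

Put $\ell=g(x_1)$. The inequality $g'(x_1)\ge1$ means that
$V'(x_1)\ge2\ell^{-3}$, so $x_2-x_1\lesssim\ell$ by \eqref{slope}. The function
$\phi'^2+Q\phi^2$ has derivative $-V'\phi^2\le0$, and it is $O(A/\ell)$ at
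$x_1$. Therefore
\begin{equation}\label{turn}
\phi'^2\lesssim A/\ell\quad\text{and}\quad\phi^2\lesssim A\ell
\end{equation}
on $[x_1,x_2]$. As $Q\le\ell^{-2}$ there, \eqref{A} holds on $[x_1,x_2]$.

On $[x_2,\infty)$ the function $\phi^2$ is convex and integrable, so
$\phi\phi'\le0$. Hence $\phi^2$ and $\phi'^2$ decrease, and \eqref{turn}
persists. The function $\phi'^2+Q\phi^2$ is decreasing and integrable, hence
non-negative. So $|Q|^{1/2}|\phi|\le|\phi'|$ on $[x_2,\infty)$. This completes
the proof of \eqref{A}. It also gives \eqref{decay}, because
$\|\phi\|_\infty^2\le\|\phi\|_2\|\phi'\|_2\le\sqrt2$.

Next we find the size of $A$. On $J=\{V\le1/8\}$ we have
$\phi^2+\phi'^2\sim A$, so $AN\lesssim1$. Since $\int V\phi^2\le2$, we have
$\int_{\{V\le4\}}\phi^2\ge1/2$. This shows that $N\gtrsim1$. By \eqref{A} and
\eqref{size} it also shows that
$1\lesssim A\int_{\{V\le4\}}|Q|^{-1/2}\lesssim AN$. Thus $A\sim1/N$.

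If $|Q(y)|\ge1/8$ then \eqref{eig} follows from \eqref{A}. Otherwise let $y>0$,
say, and $\kappa=\min\{1,V'(y)\}$. By \eqref{slope} the oscillation of $V$ on
$[y,y+\kappa^{-1/3}]$ is at least $c\kappa^{2/3}$. So this interval contains a
point $y'$ with $|Q(y')|\gtrsim\kappa^{2/3}$. By \eqref{A},
$$
\phi(y)^2\le\phi(y')^2+CA\kappa^{-1/3}\lesssim N^{-1}\kappa^{-1/3}.
$$
Together with \eqref{A} this proves \eqref{eig}.

Finally, consider all $E_k\in[1/4,2]$ with $|E_k-E|\le\eps/N$. The Wronskian
$w=\phi\phi_k'-\phi'\phi_k$ is integrable and $w'=(E-E_k)\phi\phi_k$, so
$|w|\le\eps/N$. If $\eps$ is a small constant, then on the interval $J$
$$
(\phi\phi_k+\phi'\phi_k')^2
=(\phi^2+\phi'^2)(\phi_k^2+\phi_k'^2)-w^2\gtrsim N^{-2}.
$$
In particular $\phi\phi_k+\phi'\phi_k'$ does not change sign on $J$. So the
functional $\Lambda u=\int_J(\phi u+\phi'u')$ satisfies
$|\Lambda\phi_k|\gtrsim1$. On the span of these $\phi_k$ we have
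$|\Lambda u|\le3\|u\|_2$, whence $\sum_k|\Lambda\phi_k|^2\le9$. This bounds the
number of such $k$.
\end{proof}

If $[1/4,2]$ contains no eigenvalue, all multipliers supported there vanish. So
we always assume that $N\gtrsim1$. We write $\sum'$ for the sum over
$E_n\in[1/4,2]$, and
$$
\|G\|_{N,q}=\Big(\frac1N\sum\nolimits'|G(E_n)|^q\Big)^{1/q}.
$$
By the last claim of Lemma~\ref{eigen}, $N^{-1}\sum'w(E_n)\lesssim\int w$ for
every positive function $w$ which changes by at most a bounded factor on
intervals of length $1/N$. By \eqref{eig} and \eqref{size},
\begin{equation}\label{eig2}
\phi_n(y)^2\lesssim N^{-1}\big(|E_n-V(y)|+1/N\big)^{-1/2}
\quad\text{for }E_n\in[1/4,2].
\end{equation}
For any potential $V\ge0$ the kernel of $(\LL+1)^{-1}$ lies between $0$ and
$e^{-|x-y|}/2$, so
\begin{equation}\label{free}
\|(\LL+1)^{-1}\delta_y\|_2\le1 .
\end{equation}

\begin{coro}
There is a constant $C_1$ such that, if $\supp G\subset[1/4,2]$, then
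\begin{equation}\label{out}
|G(\LL)\delta_y(x)|\lesssim e^{-|x-y|/2}\sup|G|
\quad\text{for }|x-y|\ge C_1N .
\end{equation}
If $E\in[1/3,3/2]$ and $1/N\lesssim h\le1$, then
\begin{equation}\label{dens}
\|(\LL-E-ih)^{-1}\delta_y\|_2^2\lesssim
h^{-1}\big(\min\{1,|E-V(y)|\}+h\big)^{-1/2}.
\end{equation}
\end{coro}

\begin{proof}
There are $O(N)$ eigenvalues in $[1/4,2]$. By \eqref{decay} and \eqref{size},
each of them satisfies $|\phi_n(x)\phi_n(y)|\lesssim e^{CN-|x-y|}$. This gives
\eqref{out}.

The left side of \eqref{dens} equals $\sum_n\phi_n(y)^2((E_n-E)^2+h^2)^{-1}$.
By \eqref{free} the terms with $E_n\notin[1/4,2]$ contribute $O(1)$. By
\eqref{eig2} the others contribute at most
\[
C\int_\R\frac{d\lambda}{((\lambda-E)^2+h^2)\,|\lambda-V(y)|^{1/2}}
\lesssim h^{-1}(|E-V(y)|+h)^{-1/2}.\qedhere
\]
\end{proof}

\section{Spectral multipliers for general Schr\"odinger operators}\label{sec3}

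Nothing in this section uses convexity. The first two lemmas are standard. The
first is a transplantation principle in the spirit of \cite{KST}.

\begin{lemma}\label{limit}
Let $U_n,U$ be real, locally bounded potentials such that $U_n\to U$ locally
uniformly. Assume that $\LL_{U_n}$ and $\LL_U$ are essentially self-adjoint on
$C_c^\infty(\R)$. Then
$$
\|F(\LL_U)\|_{p\to p}\le\liminf_n\|F(\LL_{U_n})\|_{p\to p}
$$
for every bounded continuous $F$. The same holds for $F=\one_{(-\infty,0]}$ if
$0$ is not an eigenvalue of $\LL_U$.
\end{lemma}

\begin{proof}
Convergence on a common core implies strong resolvent convergence. Hence
$F(\LL_{U_n})\to F(\LL_U)$ strongly on $L^2$ for bounded continuous $F$, see
\cite[Theorems VIII.25 and VIII.20]{RS}. The indicator function is handled by
squeezing it between continuous functions. Now apply Fatou's lemma.
\end{proof}

The self-adjointness assumption holds for potentials bounded below and for
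$U(x)=x$. In the rest of this section $V\ge0$ is any continuous potential, and
the constants do not depend on it. Note that $0$ is not an eigenvalue of $\LL$.
We fix $\chi\in C_c^\infty(1/3,3/2)$ with $\chi=1$ on $[1/2,1]$, and we put
$t_k=2^{k/2}$.

\begin{lemma}\label{LP}
Let $1<p<\infty$, and let $F_k$ be uniformly bounded Borel functions with
$\supp F_k\subset[t_k/2,t_k]$. If the map $(f_k)\mapsto(F_k(\LL)f_k)$ has norm
at most $A$ on finite sequences in $L^p(\ell^2)$, then
$\|\sum_kF_k(\LL)\|_{p\to p}\le C_pA$.
\end{lemma}

\begin{proof}
The heat kernel of $\LL$ is dominated by the free one. So
$\|G(\LL)\|_{p\to p}\le C_p$ whenever $|E^jG^{(j)}(E)|\le1$ for $E>0$ and
$j=0,1,2$, see \cite{He} or \cite[Theorem 3.1]{DOS}. By Khintchine's inequality
the map $f\mapsto(\chi(\LL/t_k)f)_k$ is bounded from $L^p$ to $L^p(\ell^2)$,
and likewise for $p'$. It remains to sum the identity
$\langle F_k(\LL)f,g\rangle
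=\langle F_k(\LL)\chi(\LL/t_k)f,\chi(\LL/t_k)g\rangle$.
\end{proof}

The next estimate is of Combes--Thomas type \cite{CT}. The rate of decay in it
is governed by the local kinetic energy $\rho$, and not by the total energy.

\begin{lemma}\label{CT}
Let $f$ be a finite measure supported in a compact interval $I$, possibly a
point. Let $z\notin\R$ and $u=(\LL-z)^{-1}f$. Suppose that $|\Im z|\le\rho$ and
that $\Re z-V\le\rho$ on $I_D$. Then, with an absolute constant $c>0$,
$$
\|u\|_{L^2(\R\setminus I_D)}\le2\exp\big(-c|\Im z|D/\sqrt\rho\,\big)\|u\|_2 .
$$
\end{lemma}

\begin{proof}
We work to the right of $I$, where $u''=(V-z)u$. The other side is symmetric.
Put $B(x)=\int_x^\infty|u|^2$. Since $u\in H^1$ and
$(\Im u'\bar u)'=-\Im z\,|u|^2$, we have $|\Im z|B\le|u||u'|$.

Let $\ell=\rho^{-1/2}$, and let $[x,x+\ell]\subset I_D$ lie to the right of $I$.
Let $\tau$ be the tent function of height one on this interval. Put
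$X=\|\tau u'\|_2$ and $Z^2=B(x)-B(x+\ell)$. Multiplying the equation by
$\tau^2\bar u$ and integrating gives $X^2\le\rho Z^2+4\sqrt\rho\,XZ$. So
$X\le5\sqrt\rho\,Z$, and
$$
\tfrac\ell2|\Im z|B(x+\ell)\le\int\tau|u||u'|\le XZ\le5\sqrt\rho\,Z^2 .
$$
Thus $B(x+\ell)\le(1+|\Im z|/(10\rho))^{-1}B(x)$. Iterate this
$\lfloor D\sqrt\rho\rfloor$ times.
\end{proof}

The following proposition takes the place of finite propagation speed.

\begin{proposition}\label{tail}
There is an absolute constant $C_*$ with the following property. Let $f$ and
$I$ be as in Lemma~\ref{CT}, and let $\psi$ be a bump adapted to $[E-h,E+h]$.
Let $\Theta$ be an entire function with $|\Theta(z)|\le e^{R|\Im z|}$, where
$R\ge0$. Suppose that
$$
h\le\rho,\qquad E+h-V\le\rho\ \text{ on }I_D,\qquad D\ge C_*R\sqrt\rho .
$$
Then for every positive integer $\nu$
$$
\|(\psi\Theta)(\LL)f\|_{L^2(\R\setminus I_D)}
\le C_\nu\big(hD/\sqrt\rho\,\big)^{-\nu}\,h\|(\LL-E-ih)^{-1}f\|_2 .
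$$
\end{proposition}

\begin{proof}
Take an almost analytic extension $\tilde\psi$ of $\psi$, supported in
$[E-h,E+h]\times[-h,h]$, with
$|\bar\partial\tilde\psi(z)|\lesssim h^{-1}(|\Im z|/h)^{\nu+1}$. The
Helffer--Sj\"ostrand formula (see \cite{Da}) gives
$$
(\psi\Theta)(\LL)f=\frac1\pi\int_{\mathbb C}
\Theta(z)\,\bar\partial\tilde\psi(z)\,(\LL-z)^{-1}f\,dA(z).
$$
On the support of $\tilde\psi$ the spectral theorem yields
$$
\|(\LL-z)^{-1}f\|_2\le4h|\Im z|^{-1}\|(\LL-E-ih)^{-1}f\|_2 .
$$
Apply Lemma~\ref{CT} and take $C_*=2/c$. The norm to be estimated is then at
most
$$
C\|(\LL-E-ih)^{-1}f\|_2\int_0^h(t/h)^\nu e^{-ctD/(2\sqrt\rho)}\,dt,
$$
and the integrand is $O((hD/\sqrt\rho)^{-\nu})$.
\end{proof}

Take $\Theta=1$ and use \eqref{free} and a dilation. We find that for each
$\beta\in C_c^\infty(\R)$
\begin{equation}\label{smooth}
\|\beta(t\LL)\delta_y\|_{L^2(|x-y|\ge D)}\lesssim
t^{-1/4}(1+D/\sqrt t)^{-\nu},\qquad t>0,\ D\ge0 .
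\end{equation}
In particular the operators $\beta(t\LL)$ are uniformly bounded on $L^p$ for
$1\le p\le\infty$.

\section{A closer look at turning points}\label{sec4}

In this section $V$ is regular. For $y\in Y$ let $r(y)$ be the smallest
$r\in\{1,2,4,\dots\}$ with $r|W'(y)|\ge1$, and put $Y_r=\{y\in Y:r(y)=r\}$. We
consider only those $r$ for which $Y_r$ is not empty. Then $r\lesssim N$, and
$Y_r$ is a union of at most two intervals of length $O(r)$. On $Y_r$ we have
$|V'|\gtrsim1/r$, and if $r>1$ also $|V'|\lesssim1/r$.

We begin with a restriction type estimate on $Y_r$.

\begin{lemma}\label{restr}
Suppose that
\begin{equation}\label{cone}
q\ge2,\qquad\frac1{2q}<\theta<\frac2q ,
\end{equation}
and put $\gamma=\frac2{3q}-\frac\theta3$. If $\supp G\subset[1/4,2]$, then
$\|G(\LL)\one_{Y_r}\|_{p\to2}\lesssim r^\gamma\|G\|_{N,q}$.
\end{lemma}

\begin{proof}
Put $w(\lambda)=(|\lambda|+r^{-2/3})^{-1/4}$, so that
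$\|w\|_a\sim r^{1/6-2/(3a)}$ for $4<a\le\infty$. By \eqref{eig} we have
$|\phi_n(y)|\lesssim N^{-1/2}w(E_n-V(y))$ on $Y_r$.

Suppose first that $q=2$, so that $p'>4$. A change of variable gives
$$
\|\phi_n\|_{L^{p'}(Y_r)}\lesssim N^{-1/2}r^{1/p'}\|w\|_{p'}
\sim N^{-1/2}r^\gamma .
$$
The claim follows from
$\|G(\LL)f\|_2^2=\sum'|G(E_n)|^2|\langle f,\phi_n\rangle|^2$.

Suppose next that $p=1$ and $2<q<4$, and put $1/a=1/2-1/q$. Since
$r^{-2/3}\gtrsim1/N$, H\"older's inequality gives, for $y\in Y_r$,
$$
\|G(\LL)\delta_y\|_2\lesssim\|G\|_{N,q}\|w(\cdot-V(y))\|_{N,a}
\lesssim\|G\|_{N,q}\|w\|_a\sim r^\gamma\|G\|_{N,q}.
$$

Every other point $(\theta,1/q)$ satisfying \eqref{cone} lies on a segment
joining one of these points to $(0,0)$. At $(0,0)$ the estimate is trivial, and
$\gamma$ is linear in $(\theta,1/q)$. So bilinear Riesz--Thorin interpolation
in $(G,f)$ ends the proof.
\end{proof}

Fix a Schwartz function $\zeta$ with $\hat\zeta=1$ on $[-2,2]$ and
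$\supp\hat\zeta\subset[-4,4]$. For $R\in\{1,2,4,\dots\}$ put
$\zeta_R=R\zeta(R\,\cdot)$ and
$$
T_R[H]=\big(\chi\cdot(H*\zeta_R)\big)(\LL).
$$
We have $|H*\zeta_R|^q\lesssim|H|^q*|\zeta_R|$. By Lemma~\ref{eigen} we also
have $N^{-1}\sum'|\zeta_R(E_n-\lambda)|\lesssim1+R/N$ for all $\lambda$. Hence
\begin{equation}\label{sample}
\|H*\zeta_R\|_{N,q}\lesssim(1+R/N)^{1/q}\|H\|_q .
\end{equation}
With a large constant $C_0=C_0(m)$, set
$$
D(R,r)=C_0\min\{R^2/r,\,R,\,N\}.
$$
Put $D_R(y)=D(R,r(y))$ if $y\in Y$ and $r(y)\le R^2$, and $D_R(y)=0$ otherwise.
The next proposition says that beyond the distance $D_R(y)$ the kernel of
$T_R[H]$ obeys essentially the same estimate as for $V=0$.

\begin{proposition}\label{far}
Let $K(x,y)$ be the kernel of $T_R[H]$, and let $0<\eps<1$. Then for all $y$
$$
\int_{|x-y|\ge D_R(y)}|K(x,y)|^2(1+|x-y|)^{1+\eps}\,dx
\lesssim R^{1+2\eps}\|H\|_2^2 .
$$
\end{proposition}

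\begin{proof}
Assume $\|H\|_2=1$. Then $G=H*\zeta_R$ is entire and
$|G(z)|\lesssim R^{1/2}e^{4R|\Im z|}$. Put
$J(D)=\int_{|x-y|\ge D}|K(x,y)|^2dx$. By a dyadic decomposition in $|x-y|$ it
is enough to show that
\begin{align}
J(D)&\lesssim RD^{-3}&&\text{if }D\ge C_0\min\{R,N\},\label{J1}\\
J(D)&\lesssim R^{1+\eps}(1+D)^{-1}&&\text{if }
 D_R(y)\le D<C_0\min\{R,N\}.\label{J2}
\end{align}
For $D\ge C_0N$, estimate \eqref{J1} follows from \eqref{out}. For $D\ge C_0R$
it follows from \eqref{free} and Proposition~\ref{tail} with $\psi=\chi$ and
$\rho=2$.

If $y\notin Y$, then $J(0)\lesssim\|G\|_{N,2}^2\lesssim1+R/N$ by \eqref{eig2}
and \eqref{sample}. This implies \eqref{J2}. So let $y\in Y_r$. The range in
\eqref{J2} is empty unless $r>R$. We may therefore assume that $R\lesssim N$
and $|V'(y)|\lesssim1/r$. In particular $\|G\|_{N,2}\lesssim1$.

\emph{Case I: $D\le C_0R^{1/2+\eps}$.} We separate the eigenvalues with
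$|E_n-V(y)|\le1/R$ from the others. By \eqref{eig2},
$$
J(0)\lesssim R^{-1/2}\|G\|_\infty^2+R^{1/2}\|G\|_{N,2}^2\lesssim R^{1/2},
$$
which implies \eqref{J2}.

\emph{Case II: $D>C_0R^{1/2+\eps}$.} In this case $D\ge C_0R^2/r$, whether or
not $r\le R^2$. Put $h=(D/(C_0R))^2\le1$. Write $\chi=\psi+(\chi-\psi)$, where
$\psi$ is a bump adapted to $[V(y)-h,V(y)+h]$ and $\chi-\psi$ vanishes within
distance $h/2$ of $V(y)$. By \eqref{eig2},
$$
\|((\chi-\psi)G)(\LL)\delta_y\|_2^2\lesssim h^{-1/2}\|G\|_{N,2}^2\lesssim R/D .
$$
If $|x-y|\le D$, then \eqref{tangent} gives
$$
V(y)+h-V(x)\le h+CD/r\le(1+CC_0)h=:\rho ,
$$
where $C$ depends only on $m$. Since $R\sqrt\rho=D\sqrt{1+CC_0}/C_0$, we have
$D\ge4C_*R\sqrt\rho$ if $C_0$ is large. Also
$hD/\sqrt\rho\sim D^2/R\ge R^{2\eps}$. By \eqref{free} we have
$h\|(\LL-V(y)-ih)^{-1}\delta_y\|_2\lesssim1$. So Proposition~\ref{tail} with
large $\nu$ gives
$$
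\|(\psi G)(\LL)\delta_y\|^2_{L^2(|x-y|\ge D)}\lesssim R^{1-4\eps\nu}
\lesssim R/D .
$$
This proves \eqref{J2}.
\end{proof}

Our last estimate concerns functions supported in an arbitrary compact interval
$I$ of length $\ell\ge1$. Let $y_I$ be the point of $I$ nearest to $0$. Put
$v=V(y_I)=\min_IV$, $\kappa=|V'(y_I)|$ and
$$
\rho_I(E)=\min\{1,\,|E-v|+\kappa\ell+\ell^{-2}\},\qquad
d_I(E)=\ell^{-1}\rho_I(E)^{1/2}.
$$
One can think of $1/d_I(E)$ as the time needed to cross $I$ at energy $E$. Note
that $\ell^{-2}\le d_I\le\rho_I\le1$, and that $d_I$ is Lipschitz with constant
$1/2$.

\begin{proposition}\label{local}
Let $4/3<p\le2$, $1\le\ell\lesssim N$ and $E\in[1/3,3/2]$. Let
$h=\mu\,d_I(E)\le1$, where $\mu\gtrsim1$, and let $\psi$ be a bump adapted to
$[E-h,E+h]$. Then for all $b$ supported in $I$, all $t\ge1$ and all $\nu$,
\begin{align}
\|\psi(\LL)b\|_2\lesssim h\|(\LL-E-ih)^{-1}b\|_2
&\lesssim\mu^{1/2}\ell^{-\theta}\|b\|_p,\label{loc1}\\
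\|\psi(\LL)b\|_{L^2(\R\setminus I_{t\ell})}
&\lesssim(\mu t)^{-\nu}\ell^{-\theta}\|b\|_p .\label{loc2}
\end{align}
\end{proposition}

\begin{proof}
The first inequality in \eqref{loc1} follows from the spectral theorem. Write
$\rho=\rho_I(E)$. If $y_I\notin Y$ then $\rho\sim1$, and if $y_I\in Y$ then
$\kappa\gtrsim1/N$. In both cases $\rho\gtrsim\ell/N$, so $h\gtrsim1/N$. By
\eqref{dens} and the inequalities of Minkowski and H\"older, \eqref{loc1}
follows from
\begin{equation}\label{avg}
\int_I\big(\min\{1,|E-V(y)|\}+h\big)^{-p'/4}dy\lesssim\ell\rho^{-p'/4}.
\end{equation}
This is clear if $\rho\le2\ell^{-2}$, because then $h\gtrsim\rho$. Otherwise
$|E-v|+\kappa\ell\ge\rho/2$. We claim that $|V'|\gtrsim\rho/\ell$ on the set
$\{y\in I:|E-V(y)|\le\rho/16\}$. If $|E-v|\ge\rho/8$, then $V(y)-v\ge\rho/16$
on this set, and the claim follows from \eqref{tangent} with $x=y_I$. If
$|E-v|<\rho/8$, then $v\ge1/8$ and $\kappa\ell\ge\rho/4$, and the claim follows
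from \eqref{slope}. Since $V$ is monotone on each half-line and $p'<4$, the
claim implies \eqref{avg}.

By \eqref{tangent} with $y=y_I$, on $I_{t\ell}$ we have
$$
E+h-V\le h+\min\{E,\,|E-v|+2m\kappa t\ell\}\le C\mu t\rho .
$$
Apply Proposition~\ref{tail} with $\Theta=1$, $D=t\ell$ and $C\mu t\rho$ in
place of $\rho$. Since $hD(\mu t\rho)^{-1/2}=(\mu t)^{1/2}$, estimate
\eqref{loc2} follows from \eqref{loc1}.
\end{proof}

\section{Proof of Theorem \ref{main}, Parts A) and B)}\label{sec5}

We first reduce to critical exponents and regular potentials. Then we split the
operator into two parts. One comes from the turning points and is estimated in
Lemma~\ref{near}. The other is estimated in Lemma~\ref{rest}, with room to
spare.

\subsection*{Reductions}
The case $p=2$ is trivial, since $B^s_{q,\infty}\subset L^\infty$ for $s>1/q$.
If $q<2$, we use the embedding
$B^s_{q,\infty}\subset B^{s-1/q+1/2}_{2,\infty}$, which preserves
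\eqref{range}. So let $p<2\le q$, and put $s_0=\max\{\theta,1/q\}$.

If $\frac23(\theta+\frac1q)>s_0$, we lower $s$ to $\frac23(\theta+\frac1q)$.
Otherwise we may assume that $s_0<s<\frac43s_0$, and we raise the smaller of
$\theta$ and $1/q$ to $\frac32s-s_0<s_0$. Raising $1/q$ is allowed because the
Besov norms are taken of functions supported in $[1/2,1]$. Raising $\theta$ is
allowed by interpolation with $L^2$, and it never leads to $p=1$. Thus we may
assume that
\begin{equation}\label{crit}
q\ge2,\qquad s=\frac23\Big(\theta+\frac1q\Big)>\max\Big\{\theta,\frac1q\Big\}.
\end{equation}
Then \eqref{cone} holds, $s=\theta+\gamma$ and $0<\gamma<\theta$.

Next we reduce to $\inf V=0$. Since $1/q<s<1$, the norm of $B^s_{q,\infty}$ can
be expressed by first differences, and its elements are H\"older continuous of
order $s-1/q$. It follows that for $a\in\R$ and $t>0$
\begin{equation}\label{shift}
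\big\|\eta\cdot\big(F(a+t\,\cdot)-F(a)\big)\big\|_{B^s_{q,\infty}}
\lesssim t^{s-1/q}\|F\|_{B^s_{q,\infty}}.
\end{equation}
Let $a=\inf V>0$ and $\tilde F=F(a+\cdot)$, so that
$F(\LL_V)=\tilde F(\LL_{V-a})$. In Part A) we may take $t=1$ by \eqref{scale}.
On $(0,\infty)$ we have
$$
\tilde F=F(a)\sum_{k\le2}\eta(\cdot/t_k)
+\sum_{k\le2}\eta(\cdot/t_k)\big(\tilde F-F(a)\big).
$$
The first term is covered by \eqref{smooth}. The second is covered by
\eqref{shift} and Part A) for $V-a$. In Part B), each norm
$\|\eta\tilde F(t\,\cdot)\|_{B^s_{q,\infty}}$ is controlled by the supremum of
the corresponding norms for $F$. This is clear for $t\ge a$. For $t<a$ it
follows from \eqref{shift} applied to a cutoff of $F(a\,\cdot)$.

Finally, Lemma~\ref{limit} allows us to assume that $V$ is regular. In Part B)
we apply it to the functions $\sum_{|k|\le n}\eta(\cdot/t_k)F$ and then let
$n\to\infty$.

\subsection*{The decomposition}
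Let $\supp F\subset[1/2,1]$. Write $F=\sum_RF_R$ for the Littlewood--Paley
decomposition of $F$, where $R\in\{1,2,4,\dots\}$. Thus
$$
\supp\widehat{F_R}\subset[-2R,2R],\qquad
\|F\|_{B^s_{q,\infty}}\sim\sup_RR^s\|F_R\|_q,\qquad
F(\LL)=\sum_RT_R[F_R].
$$
For $r\le R^2$ let $I$ run through a partition of $\R$ into intervals of length
$D(R,r)$, and let $3I$ be the concentric interval of triple length. Put
$$
T_{R,r}[H]=\sum_I\one_{3I}\,T_R[H]\,\one_{I\cap Y_r},\qquad
S_R[H]=T_R[H]-\sum_{r\le R^2}T_{R,r}[H].
$$
Then
\begin{equation}\label{split}
F(\LL)=T+\sum_RS_R[F_R],\qquad\text{where}\quad
T=\sum_R\sum_{r\le R^2}T_{R,r}[F_R].
\end{equation}

\begin{lemma}\label{near}
If \eqref{crit} holds, then
$\|Tf\|_p\lesssim\|F\|_{B^s_{q,\infty}}\|f\one_Y\|_p$.
\end{lemma}

\begin{proof}
Assume $\|F\|_{B^s_{q,\infty}}=1$. Put $f_r=f\one_{Y_r}$, $D=D(R,r)$ and
$B=r^\gamma(1+R/N)^{1/q}R^{-s}$. By Lemma~\ref{restr} and \eqref{sample} we
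have $\|T_R[F_R](\one_If_r)\|_2\lesssim B\|\one_If_r\|_p$. The intervals $3I$
have bounded overlap and $p\le2$. Summing over $I$, with H\"older's inequality
on $3I$ for the second estimate, we get
\begin{equation}\label{two}
\|T_{R,r}[F_R]f\|_2\lesssim B\|f_r\|_p,\qquad
\|T_{R,r}[F_R]f\|_p\lesssim D^\theta B\|f_r\|_p .
\end{equation}
Since $s=\theta+\gamma$ and $r\lesssim N$,
$$
D^\theta B\lesssim
\begin{cases}
(R/r)^{\theta-\gamma}&\text{if }R\le r,\\
(r/R)^\gamma&\text{if }r\le R\le N,\\
(r/N)^\gamma(N/R)^{s-1/q}&\text{if }R\ge\max\{r,N\}.
\end{cases}
$$
All the exponents are positive. So if $R=2^lr$, then for some $c>0$
$$
D^\theta B\lesssim2^{-c|l|},\qquad4^{-|l|}r\lesssim D\lesssim2^{|l|}r .
$$

Fix $l\in\Z$. Let $g_r=T_{R,r}[F_R]f$ with $R=2^lr$, and let $g_r=0$ if this
term does not occur in $T$. The set $\Omega_r=\{g_r\ne0\}$ has measure
$O(2^{|l|}r)$. By \eqref{two} and H\"older's inequality, for $n\ge0$,
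$$
\|g_{2^nr}\|_{L^p(\Omega_r)}\lesssim
2^{-c|l|}\min\{1,2^{(3|l|-n)\theta}\}\|f_{2^nr}\|_p .
$$
The sets $\Omega'_r=\Omega_r\setminus\bigcup_{r'<r}\Omega_{r'}$ are disjoint,
and $\sum_rg_r=\sum_{n\ge0}\sum_r\one_{\Omega_r'}g_{2^nr}$. Therefore
$$
\Big\|\sum_rg_r\Big\|_p
\le\sum_{n\ge0}\Big(\sum_r\|g_{2^nr}\|^p_{L^p(\Omega_r)}\Big)^{1/p}
\lesssim(1+|l|)2^{-c|l|}\|f\one_Y\|_p .
$$
Summation over $l$ ends the proof.
\end{proof}

For $k\in\Z$ we apply the same construction to the potential $V_{1/t_k}$, and
carry the operators back to $\LL_V/t_k$ by a dilation. We denote the resulting
operators by $T^k$ and $S^k_R[H]$.

\begin{lemma}\label{rest}
Let $0<\eps<1$. Then $\|S_R[H]\|_{1\to1}\lesssim R^{1/2+\eps}\|H\|_2$. If
$1<p<2$ and $\theta<1/q_1\le1/2$, then for finite sequences
$$
\big\|(S^k_R[H_k]f_k)_k\big\|_{L^p(\ell^2)}\lesssim
R^{1/q_1+2\eps}\sup_k\|H_k\|_{q_1}\,\|(f_k)_k\|_{L^p(\ell^2)} .
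$$
\end{lemma}

\begin{proof}
The kernel of $S_R[H]$ is the kernel of $T_R[H]$ restricted to a subset of
$\{|x-y|\ge D_R(y)\}$. By Proposition~\ref{far} and the Cauchy--Schwarz
inequality,
$$
|S_R^k[H]^*g|^2\lesssim R^{1+2\eps}\|H\|_2^2\;w_k*|g|^2,
$$
where $w_k$ is a dilate of $(1+|x|)^{-1-\eps}$ with the same integral. The case
$k=0$ gives the first claim.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $\varphi\ge0$
we have
$$
\int\sum_k(w_k*|g_k|^2)\,\varphi\lesssim\int\sum_k|g_k|^2\,\mathcal M\varphi .
$$
Taking $\varphi\in L^{(p'/2)'}$ and using duality, we obtain the second claim
for $q_1=2$ and all $1<p<2$, with the factor $R^{1/2+\eps}$.

On the other hand $\|T_{R,r}[H]\|_{2\to2}\lesssim\|H\|_\infty$, and there are
$O(\log2R)$ values of $r\le R^2$. So
$\|S_R^k[H]\|_{2\to2}\lesssim\log(2R)\|H\|_\infty$. We now use bilinear complex
interpolation between this estimate and the one for $q_1=2$ and the exponent
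$p_0$ given by $\theta(p_0)=q_1\theta/2<1/2$. This yields the general case.
\end{proof}

\begin{proof}[Proof of Parts A) and B)]
If $p=1$, then $s>1/2$ and
$\|F_R\|_2\lesssim R^{-s}\|F\|_{B^s_{q,\infty}}$. So Part A) for $p=1$ follows
from \eqref{scale}, \eqref{split} and the two lemmas. For $p>1$, Part A)
follows from Part B).

To prove Part B), put $F^k=\eta F(t_k\,\cdot)$ and assume that
$\|F^k\|_{B^s_{q,\infty}}\le1$. Then $F(\LL)=\sum_kF^k(\LL/t_k)$ and
$$
F^k(\LL/t_k)=T^k+\sum_RS_R^k[F_R^k].
$$
The sets $\{t_k/8\le V\le4t_k\}$ have bounded overlap. Since $p\le2$,
Lemma~\ref{near} gives
$$
\|(T^kf_k)\|^p_{L^p(\ell^2)}\le\sum_k\|T^kf_k\|_p^p
\lesssim\sum_k\int_{\{t_k/8\le V\le4t_k\}}|f_k|^p
\lesssim\|(f_k)\|^p_{L^p(\ell^2)} .
$$
By \eqref{crit} we can choose $q_1\in[2,q]$ with $\theta<1/q_1<s$. As $F^k$ is
supported in $[1/2,1]$, we have $\|F^k_R\|_{q_1}\lesssim R^{-s}$. For small
$\eps$ the bounds of Lemma~\ref{rest} are therefore summable in $R$. An
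application of Lemma~\ref{LP} ends the proof.
\end{proof}

\section{Multipliers of bounded variation}\label{sec6}

In this section we prove the positive part of Theorem~\ref{Marc}. As in
\cite{CRS}, the problem reduces to step functions. For these we use a
Calder\'on--Zygmund decomposition adapted to the operator, in the manner of
\cite{DMc,BK,HM}. All the jumps are treated at once, at the cost of the square
root of their number. For Fourier multipliers this idea is due to Nazarov,
Oberlin and Thiele \cite{NOT}.

Call $F$ an \emph{$M$-step function} if $|F|\le1$ and $F$ is locally constant
outside a set of at most $M$ points.

\begin{lemma}\label{atom}
Let $V$ be regular and $4/3<p<2$. Let $F$ be an $M$-step function supported in
$[1/2,1]$. For every compact interval $I$ of length $\ell>0$ there is a bounded
function $\Phi$ such that, for all $b$ supported in $I$, all $t\ge1$ and all
$\nu\ge1$,
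\begin{align*}
\|\Phi(\LL)b\|_2&\lesssim M^{1/2}\ell^{-\theta}\|b\|_p,\\
\|\Psi(\LL)b\|_{L^2(\R\setminus I_{t\ell})}
&\lesssim Mt^{-\nu}\ell^{-\theta}\|b\|_p
\quad\text{for }\Psi=\Phi\text{ and }\Psi=F(1-\Phi).
\end{align*}
\end{lemma}

\begin{proof}
If $F(\LL)=0$, take $\Phi=0$. If $\ell\le1$, take $\Phi=\beta(\ell^2\,\cdot)$,
where $\beta\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. Then $F(1-\Phi)=0$, and
\eqref{smooth} applies. If $\ell\ge\max\{1,C_1N\}$, take $\Phi=0$ and use
\eqref{out}. So let $1\le\ell\le C_1N$, and write $d=d_I$ and $\rho=\rho_I$.

Let $Z\subset[1/2,1]$ be the set of discontinuities of $F$. Take a Whitney
partition of unity $\{\psi_\omega\}$ of $\R\setminus Z$. Here $\psi_\omega$ is a
bump adapted to $\omega=[E_\omega-h_\omega,E_\omega+h_\omega]$, the intervals
$\omega$ have bounded overlap, and $\dist(\omega,Z)\sim h_\omega$. Put
$\mu_\omega=h_\omega/d(E_\omega)$. With a small constant $c_0$, set
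$$
\Phi=1-\sum_{\mu_\omega\ge c_0}\psi_\omega
=\one_Z+\sum_{\mu_\omega<c_0}\psi_\omega .
$$
Recall that $d$ is Lipschitz. The first formula shows that
$|\Phi^{(j)}|\lesssim d^{-j}$. The second shows that $\Phi$ is supported in
$\bigcup_{e\in Z}\{|E-e|\le d(e)/20\}$. By means of a partition of unity at the
scale $d/20$, we write $\Phi$ as a sum of $O(M)$ bumps with boundedly
overlapping supports. Proposition~\ref{local} applies to each of them with
$\mu\sim1$. The first estimate for $\Phi$ follows from \eqref{loc1} and
orthogonality, and the second from \eqref{loc2}.

Next, $F(1-\Phi)=\sum c_\omega\psi_\omega$, where $|c_\omega|\le1$ and the sum
is over $\omega\subset[1/2,1]$ with $\mu_\omega\ge c_0$. In view of
\eqref{loc2} it remains to check that $\sum\mu_\omega^{-\nu}\lesssim M$. Let $e$
be a point of $Z$ nearest to such an $\omega$, and write
$h_\omega=\lambda d(e)$. Then $\lambda\gtrsim1$, and
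$$
\rho(E_\omega)\le\rho(e)+Ch_\omega\lesssim\lambda\rho(e).
$$
Hence $\mu_\omega\gtrsim\lambda^{1/2}$. For each $e$ there are $O(1)$ intervals
$\omega$ with $\lambda$ in a given dyadic range, and the claim follows.
\end{proof}

\begin{lemma}\label{steps}
Let $V$ be regular, $4/3<p<2$ and $\eps>0$. Let $F_k$ be $M$-step functions
supported in $[t_k/2,t_k]$. Then
$\|\sum_kF_k(\LL)\|_{p\to p}\lesssim M^{2\theta+\eps}$.
\end{lemma}

\begin{proof}
Put $\mathbf Tf=(F_k(\LL)f_k)_k$, and write $|f|$ for the $\ell^2$ norm of a
finite sequence $f=(f_k)$. We show that for every $p\in(4/3,2)$
\begin{equation}\label{weak}
|\{|\mathbf Tf|>\lambda\}|\lesssim M^{p/2+\eps}\lambda^{-p}\|f\|_p^p .
\end{equation}
The operator $\mathbf T$ is a contraction on $L^2(\ell^2)$. So the lemma will
follow from \eqref{weak} for an exponent close to $4/3$, by Marcinkiewicz
interpolation and Lemma~\ref{LP}.

Let $f\in L^2(\ell^2)$ with $\|f\|_p=1$, and put $a=\lambda M^{-1/2}$. Let $I$
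run through the maximal dyadic intervals on which the mean of $|f|^p$ exceeds
$a^p$. Put $b_I=f\one_I$ and $g=f-\sum b_I$. Then
$$
\sum_I|I|\le a^{-p},\qquad\|g\|_2^2\le a^{2-p},\qquad
\Big(\sum_k\|b_{I,k}\|_p^2\Big)^{1/2}\le\|b_I\|_p\lesssim a|I|^{1/p}.
$$
The estimates of Lemma~\ref{atom} are invariant under dilations. So that lemma
provides a function $\Phi_{I,k}$ for each pair $F_k$, $I$. Put
$$
u_I=(\Phi_{I,k}(\LL)b_{I,k})_k,\qquad I^*=I_{M^\eps|I|},\qquad
w_I=\one_{\R\setminus I^*}\mathbf T(b_I-u_I).
$$
Take $\nu\ge2+1/\eps$. Then $\|u_I\|_2\lesssim M^{1/2}a|I|^{1/2}$. For
$t\ge M^\eps$ the norms of $u_I$ and $w_I$ in $L^2(\R\setminus I_{t|I|})$ are
$O(t^{-2}a|I|^{1/2})$. Split $\R$ into $I^*$ and dyadic shells around it. We
obtain, for $\varphi\in L^2(\ell^2)$,
$$
|\langle u_I,\varphi\rangle|+|\langle w_I,\varphi\rangle|\lesssim
M^{(1+\eps)/2}a\int_I(\mathcal M|\varphi|^2)^{1/2}.
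$$
By Kolmogorov's inequality the sum of these integrals over $I$ is at most
$C(\sum|I|)^{1/2}\|\varphi\|_2$. Hence
$$
\Big\|\sum_Iu_I\Big\|_2^2+\Big\|\sum_Iw_I\Big\|_2^2\lesssim M^{1+\eps}a^{2-p}.
$$
Outside $\bigcup I^*$ we have $\mathbf Tf=\mathbf T(g+\sum u_I)+\sum w_I$. So
the left side of \eqref{weak} is at most
$C(M^\eps a^{-p}+\lambda^{-2}M^{1+\eps}a^{2-p})$, and \eqref{weak} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Marc}, sufficiency]
Let $V$ be regular and $\|F\|_{\mathcal M_q}\le1$. On $(t_{k-1},t_k]$ put
$\omega(E)=\Var_q(F;[t_{k-1},E])^q$. This function is non-decreasing, it takes
values in $[0,1]$, and $|F(E)-F(E')|^q\le|\omega(E)-\omega(E')|$. On each of
the intervals $\{i2^{-j}\le\omega<(i+1)2^{-j}\}$ replace $F$ by one of its
values there, and call the result $F^{j}$. Then $|F-F^{j}|\le2^{-j/q}$.

Put $F^{-1}=0$. The restriction of $F^j-F^{j-1}$ to $(t_{k-1},t_k]$ is
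$C2^{-j/q}$ times an $O(2^j)$-step function. By Lemma~\ref{steps},
$$
\|F(\LL)\|_{p\to p}\lesssim\sum_{j\ge0}2^{j(2\theta+\eps-1/q)},
$$
and this is finite for small $\eps$.

By Lemma~\ref{limit} the estimate extends to all $V\in\VV_m$ with $\inf V=0$
and all $F$ continuous on $[0,\infty)$. A general $F$ has countably many
discontinuities. It is therefore a bounded pointwise limit on $(0,\infty)$ of
piecewise linear interpolants with bounded $\mathcal M_q$ norms, and the
estimate holds for it too. Finally
$\|F(a+\cdot)\|_{\mathcal M_q}\le\|F\|_{\mathcal M_q}$ for $a\ge0$, which
removes the assumption $\inf V=0$.
\end{proof}

\section{Necessary conditions and proof of Theorem \ref{Riesz}}\label{sec7}

In this section $V\in\VV_m$ is not constant and $a=\inf V$. After a reflection
we may assume that $V(x)\to\infty$ as $x\to+\infty$. In \cite{CHS} the lower
bound comes from a single eigenfunction. Here there may be no eigenfunctions,
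so we argue locally. First we show that every such potential has long, almost
linear stretches.

\begin{lemma}\label{ramp}
There are sequences $t\to0$ and $r\to\infty$ such that each potential
$U=(V-a)_t$ increases from $1/4$ to $1$ on an interval of length $\sim r$, with
$U'\sim1/r$ on that interval.
\end{lemma}

\begin{proof}
On a right half-line the function $(V-a)^m$ has a concave inverse $X(w)$,
$w\ge w_0>0$, with bounded right derivative $X'$. Since
$\int_{w_0}^\infty X'=\infty$, the function $A(w)=w^{1+1/(2m)}X'(w)$ is
unbounded. Choose $w_j\in[w_0,j]$ with $A(w_j)\ge\frac12\sup_{[w_0,j]}A$. Then
$A(w_j)\to\infty$ and $w_j\to\infty$. As $X'$ is non-increasing, this choice
gives $X'\sim X'(w_j)$ on $[4^{-m}w_j,w_j]$ for large $j$.

Take $t=w_j^{-1/m}$ and $r=A(w_j)$. The inverse of $U^m$ is
$w\mapsto t^{-1/2}X(w_jw)$, and its derivative is comparable to $r$ on
$[4^{-m},1]$.
\end{proof}

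The operator $\LL_U$ is conjugate to $t\LL-ta$ by a dilation. Since $ta\to0$,
the shift by $ta$ has no effect on the arguments below. Fix a smooth function
$\psi\ge0$ supported in $[-1,1]$ with $\sum_{j\in\Z}\psi(\cdot-j)^2=1$. Put
$e_j=3/4+j/r$ and $\psi_j(E)=\psi(r(E-e_j))$.

\begin{proposition}\label{lower}
Let $U$ and $r$ be as in Lemma~\ref{ramp}, with $r$ large, and let
$1\le p\le2$. Then for some integer $n\sim r^{1/3}$
$$
\max_{|j|\le n}\|\psi_j(\LL_U)\|_{p\to p}\gtrsim r^{\frac23\theta-\frac16},
\qquad
\max_{\pm}\Big\|\sum_{|j|\le n}\pm\psi_j(\LL_U)\Big\|_{p\to p}
\gtrsim r^{\frac23\theta}.
$$
\end{proposition}

\begin{proof}
Let $y_0$ be the point of the interval from Lemma~\ref{ramp} at which $U=3/4$.
Fix $f_0\in C_c^\infty(-1,1)$ with $\|f_0\|_2=1$, and put
$$
f(x)=r^{-1/6}f_0(r^{-1/3}(x-y_0)),\qquad g_j=\psi_j(\LL_U)f .
$$
Then $\|f\|_2=1$, $\|f\|_p\sim r^{\theta/3}$ and
$\|(\LL_U-3/4)f\|_2\lesssim r^{-2/3}$. By Chebyshev's inequality we can choose
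$n\sim r^{1/3}$ so that $3/4\le\sum\|g_j\|_2^2\le1$. Here and below the sums are
over $|j|\le n$.

Let $h=1/r$, and let $I$ be the $\Lambda r$-neighbourhood of
$[y_0-r^{1/3},y_0+r^{1/3}]$. By Proposition~\ref{tail} with $\rho=2$ and the
spectral theorem,
$$
\sum\|g_j\|^2_{L^2(\R\setminus I)}\lesssim
\Lambda^{-2}\sum h^2\|(\LL_U-e_j-ih)^{-1}f\|_2^2\lesssim\Lambda^{-2}.
$$
Fix the constant $\Lambda$ so large that $\min_IU\le1/4$ and
\begin{equation}\label{mass}
\sum\|g_j\|^2_{L^2(I)}\ge1/2 .
\end{equation}

For translates of regular potentials which approximate $U$ well enough, we have
$N\gtrsim r$ and $\rho_I(e_j)\sim1$. So \eqref{loc1} applies to them with the
exponent $3/2$ and $\mu\sim1$. By strong resolvent convergence it holds for $U$
too. Its dual form is
$\|\one_I\,h(\LL_U-e_j+ih)^{-1}\|_{2\to3}\lesssim r^{-1/6}$. Since
$\|(\LL_U-e_j+ih)g_j\|_2\le2h\|g_j\|_2$, we obtain
\begin{equation}\label{flat}
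\|g_j\|_{L^3(I)}\lesssim r^{-1/6}\|g_j\|_2 .
\end{equation}

By H\"older's inequality, any function $S$ with
$\|S\|_{L^3(I)}\lesssim r^{-1/6}\|S\|_{L^2(I)}$ satisfies
$\|S\|_p\gtrsim r^\theta\|S\|_{L^2(I)}$. By \eqref{mass} and \eqref{flat} this
applies to $S=(\sum|g_j|^2)^{1/2}$, and it gives
$\|S\|_p\gtrsim r^\theta\sim r^{2\theta/3}\|f\|_p$. The second estimate of the
proposition now follows from Khintchine's inequality.

By \eqref{mass} there is also an index $j$ such that
$$
\|g_j\|^2_{L^2(I)}\ge\frac14\Big(\|g_j\|_2^2+\frac1{2n+1}\Big).
$$
We can then take $S=g_j$ and get $\|g_j\|_p\gtrsim r^{\theta-1/6}$. This is the
first estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part C)]
We have $\|\psi_j\|_{W^q_s}\lesssim r^{s-1/q}$ and
$\|\sum\pm\psi_j\|_{W^q_s}\lesssim r^{s-2/(3q)}$. Letting $r\to\infty$ in
Proposition~\ref{lower} gives the second inequality in \eqref{range}.

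By duality and interpolation,
$$
\sup_t\|F(t\LL)\|_{p\to p}\ge\sup_t\|F(t\LL)\|_{2\to2}=\|F\|_\infty .
$$
So \eqref{est} forces $s>1/q$.

Suppose finally that $s\le\theta$, so that $p<2$. As $t\to0$ the potentials
$V_t$ tend to $0$ locally uniformly. By Lemma~\ref{limit}, estimate \eqref{est}
holds for $-d^2/dx^2$. Testing it on a fixed Schwartz function, we see that the
inverse Fourier transform $k$ of $F(\xi^2)$ satisfies
$\|k\|_p\lesssim\|F\|_{W^q_\theta}$. Take
$$
F(E)=\eta(E)\sum_{j=1}^n8^{-j\theta}e^{i8^jE}.
$$
The series is lacunary, so $\|F\|_{W^q_\theta}\lesssim n^{1/2}$. Let $k_j$ be
the inverse Fourier transform of $\eta(\xi^2)e^{i8^j\xi^2}$. Then
$\|k_j\|_2\sim1$ and $|k_j|\lesssim8^{-j/2}$. Outside the set
$A_j=\{8^j\le|x|\le3\cdot8^j\}$ the phase is not stationary, so
$|k_j(x)|\lesssim(8^j+|x|)^{-2}$ there. Hence
$\|k_j\|_{L^p(A_j)}\gtrsim8^{j\theta}$ for large $j$. The sets $A_j$ are
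disjoint, so $\|k\|_p\ge cn^{1/p}-C$. This is a contradiction for large $n$.
\end{proof}

The remaining borderline cases are settled by passing to the Airy operator
$\A=-\frac{d^2}{dx^2}+x$. We recall from \cite[Section 4]{CHS} that
$g\mapsto\Ai*g$ is a unitary map of $L^2(\R)$, and that
$F(\A)(\Ai*g)=\Ai*(Fg)$. We also use the classical formula
\begin{equation}\label{Ai}
\Ai(-x)=\pi^{-1/2}x^{-1/4}
\big(\sin(\tfrac23x^{3/2}+\tfrac\pi4)+O(x^{-3/2})\big),\qquad x\to+\infty,
\end{equation}
and its differentiated form.

\begin{proposition}\label{border}
If $\theta\ge1/4$, then $\sup_R\|\sigma^0_R(\LL)\|_{p\to p}=\infty$. If $q>2$
and $\theta\ge1/(2q)$, then the estimate of Theorem~\ref{Marc} fails.
\end{proposition}

\begin{proof}
Divide the interval from Lemma~\ref{ramp} into about $r^{1/2}$ equal parts.
Since $(U^m)'$ is monotone and comparable to $1/r$, on one of the parts it
changes by a factor $1+O(r^{-1/2})$. The same is then true of $U'$. Let $y$ be
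the midpoint of this part, and let $\kappa$ be the right derivative of $U$ at
$y$. Then, locally uniformly,
$$
\kappa^{-2/3}\big(U(y+\kappa^{-1/3}x)-U(y)\big)\to x\qquad\text{as }r\to\infty .
$$
The operators with these potentials are conjugate to increasing affine
functions of $\LL$, by affine changes of variable. By Lemma~\ref{limit} it is
therefore enough to prove two facts about $\A$:
\begin{enumerate}
\item[(i)] $\one_{(-\infty,0]}(\A)$ is unbounded on $L^p$ for $p\le4/3$;
\item[(ii)] if $q>2$ and $\theta\ge1/(2q)$, then $\|F(\A)\|_{p\to p}$ is not
controlled by $\Var_q(F;\R)$ for continuous $F$ supported in $[0,2]$.
\end{enumerate}
Take $\beta\in C_c^\infty(\R)$ equal to $1$ on $[-1,2]$. Then $f=\Ai*\beta$ is a
Schwartz function.

Use the equation $\Ai''(x)=x\Ai(x)$ and integrate by parts twice. As
$x\to-\infty$ we get
$$
\one_{(-\infty,0]}(\A)f(x)=\int_{-\infty}^0\beta(E)\Ai(x-E)\,dE
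=-\frac{\Ai'(x)}x+O(|x|^{-5/4}).
$$
The main term oscillates with amplitude $\sim|x|^{-3/4}$. This proves (i).

For (ii) take independent random signs and put
$$
F(E)=\sum_{R\in\{1,2,4,\dots,2^n\}}R^{-1/q}\sum_{j=1}^R\pm\psi(RE-j).
$$
These functions are uniformly H\"older continuous of order $1/q$, so
$\Var_q(F;\R)\lesssim1$. Let $c$ be a small constant, let $R$ be large, and let
$-cR^2\le x\le-cR^2/4$. Since $|\Ai'(x)|\lesssim|x|^{1/4}$, we have
$$
\big(\Ai*\psi(R\cdot-j)\big)(x)=R^{-1}\Big(\Ai(x-j/R)\int\psi
+O\big(c^{1/2}|x|^{-1/4}\big)\Big).
$$
By \eqref{Ai}, $|\Ai(x-j/R)|\gtrsim|x|^{-1/4}$ for a fixed proportion of the
indices $j$. So the sum over $j$ of the squares of these numbers is at least
$c'R^{-2}$. For different $R$ the ranges of $x$ do not overlap. By Khintchine's
inequality, with some constant $R_0$,
$$
\mathbb E\,\|F(\A)f\|_p^p\gtrsim\sum_{R_0\le R\le2^n}R^{2-p-p/q}.
$$
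The exponent equals $p(2\theta-1/q)\ge0$, so the sum is unbounded as
$n\to\infty$.
\end{proof}

Since $\|\sigma_R^0\|_{\mathcal M_q}\le2$ for every $q$,
Proposition~\ref{border} completes the proof of Theorem~\ref{Marc}.

\begin{proof}[Proof of Theorem \ref{Riesz}]
The case $\alpha=0$ follows from Theorem~\ref{Marc} with $q=1$ and from
Proposition~\ref{border}. So let $\alpha>0$.

On $[0,\infty)$ the function $\sigma_1^\alpha$ is the sum of a function in
$C_c^\infty(\R)$ and a function in $B^{\alpha+1/2}_{2,\infty}$ supported in
$[1/2,1]$. If $\alpha\ge\frac23\theta-\frac16$, then \eqref{range} holds with
$q=2$ and $s=\alpha+\frac12$. The means are then uniformly bounded, by
\eqref{smooth} and Part A) of Theorem~\ref{main}.

Conversely, suppose that the means are uniformly bounded. We argue as in
\cite[Section 6]{CHS}. For $F\in C_c^\infty(0,\infty)$ let $F^{(\alpha+1)}$ be
its Weyl derivative. Then
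$$
F(t\LL)=\frac1{\Gamma(\alpha+1)}\int_0^\infty
F^{(\alpha+1)}(\lambda)\,\lambda^\alpha\,\sigma^\alpha_\lambda(t\LL)\,d\lambda .
$$
The function $\psi^{(\alpha+1)}$ is integrable and vanishes on $(1,\infty)$.
Hence $\|\psi_j(\LL_U)\|_{p\to p}\lesssim r^\alpha$, and
Proposition~\ref{lower} gives $\alpha\ge\frac23\theta-\frac16$.
\end{proof}

\section{Concluding remarks}\label{sec8}

Since the answers do not depend on $V$, one could hope that they hold for all
single-well potentials. They do not.

\begin{proposition}\label{stair}
There is an even potential $V\ge0$, non-decreasing on $(0,\infty)$ and tending
to infinity, such that $\sup_R\|\sigma_R^\alpha(\LL_V)\|_{p\to p}<\infty$
implies $\alpha\ge\frac23\theta$. In particular the partial sums of its
eigenfunction expansion are uniformly bounded on $L^p$ only for $p=2$.
\end{proposition}

\begin{proof}
Let the sequence $\ell_n$ take each of the values $2,3,4,\dots$ infinitely
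often, and put $\lambda_n=(n+2)!$. We build $V$ on $(0,\infty)$ from
consecutive blocks. The $n$-th block starts with an interval of length
$\pi\ell_n\lambda_n^{-1/2}$ on which $V=\lambda_n(1-\ell_n^{-2})$. It ends with
a unit interval on which $V=2\lambda_n$. For each integer $\ell\ge2$ the
potential
$$
U=(1-\ell^{-2})\one_{[0,\pi\ell]}+2\cdot\one_{(\pi\ell,\infty)}
$$
is a locally uniform limit of translates of dilates of $V$.

Suppose that the means of order $\alpha$ are uniformly bounded on $L^p$, where
now $p\ge2$. Put $h=\ell^{-3}$ and $z=1+ih$. For $E\ge0$ we have
$$
(E-z)^{-1}=(\alpha+1)\int_0^\infty
\sigma_\lambda^\alpha(E)\,\lambda^\alpha(\lambda-z)^{-\alpha-2}\,d\lambda .
$$
Together with Lemma~\ref{limit} this gives
$\|(\LL_U-z)^{-1}\|_{p\to p}\lesssim h^{-1-\alpha}$, uniformly in $\ell$.

Put $\kappa=(2-z)^{1/2}$ and $k=(\ell^{-2}+ih)^{1/2}$. Let $u$ be the solution
of $-u''+Uu=zu$ which equals $e^{-\kappa(x-\pi\ell)}$ for $x\ge\pi\ell$. On
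$[0,\pi\ell]$,
$$
u(x)=\cos k(\pi\ell-x)+\frac\kappa k\sin k(\pi\ell-x).
$$
Since $k\ell=1+O(1/\ell)$, we have $|u|\sim\ell$ on the middle half of this
interval for large $\ell$, while $u(0)$ and $u'(0)$ are $O(1)$. So $u$ and $u'$
are $O(1)$ on $[-2/h,0]$.

Multiply $u$ by a smooth cutoff at scale $1/h$ which vanishes for $x\le-2/h$
and equals $1$ for $x\ge-1/h$. The resulting function $\tilde u$ satisfies
$\|\tilde u\|_p\gtrsim\ell^{1+1/p}$ and
$\|(\LL_U-z)\tilde u\|_p\lesssim h^{1-1/p}$. Therefore
$\ell^{1+1/p}\lesssim\ell^{3\alpha+3/p}$. Letting $\ell\to\infty$ gives
$\alpha\ge\frac23\theta$.
\end{proof}

Thus the critical index on $L^1$ is $0$ for constant potentials and exactly
$1/6$ for all other potentials in $\VV_m$, while it can be at least $1/3$ for a
single-well potential. We do not know whether $\alpha>\frac23\theta$ is
sufficient for every single-well potential. We have also not considered weak
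type substitutes for the estimates that fail, such as restricted weak type of
the partial sums at $p=4/3$.

\end{document}
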